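\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Qi}{Q_{\mathrm{in}}}
\newcommand{\Qo}{Q_{\mathrm{out}}}

\title{Sharp area bound on cross-sections inside black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size $\Sigma$ of a cross-section inside a black hole measures how fast the interior
volume can grow. This paper bounds it by data on the horizon, without spherical or planar
symmetry. For static and circular rotating black holes in $d+1\geq4$ dimensions, with zero or
negative cosmological constant and matter obeying the strong energy condition, $\Sigma$ is at
most an explicit optimal multiple of $\kappa A/\sqrt\lambda$. Here $\kappa$ is the surface
gravity, $A$ the horizon area and $\lambda$ the lowest stability eigenvalue of the horizon.
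In asymptotically flat spacetimes it follows that the Schwarzschild black hole has the largest
cross-section at given area, and also at given energy. In four dimensions,
$\Sigma\leq3\sqrt3A/16\leq3\sqrt3\pi E^2$. Under the stated conditions this proves the
asymptotically flat bound proposed by Yang, with the optimal constant and with entropy in place
of energy. In AdS it gives a bound on the complexity growth rate which is stronger than the
Lloyd-type bound for small black holes.
\end{abstract}

\section{Introduction}\label{intro}

General relativity constrains black holes through inequalities that hold for whole classes of
solutions. The positive mass theorem~\cite{SY} and the Penrose inequality~\cite{HI,Bray} are the
best known, and both concern the region outside the horizon. Much less is known about the
inside, although its volume is the subject of the complexity-volume (CV) conjecture~\cite{SS}
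and of the question of how much space a black hole contains~\cite{CR}.

For a stationary black hole the relevant quantity is the size $\Sigma$ of a cross-section,
introduced by Yang~\cite{Yang}. It is the volume, per unit Killing time, of an invariant spacelike
hypersurface behind the horizon. Take the four-dimensional Schwarzschild solution of energy $E$,
with $G=1$. The hypersurface of constant $r<2E$ has $\Sigma=4\pi r^2\sqrt{2E/r-1}$. This is largest
at $r=3E/2$, where
\begin{equation}\label{schw4}
 \Sigma=3\sqrt3\pi E^2=\frac{3\sqrt3}{16}A .
\end{equation}
For $(d+1)$-dimensional black holes obeying the dominant energy condition, Ref.~\cite{Yang}
proposed the two bounds
\begin{equation}\label{yang}
 \Sigma\leq\frac{8\pi E\ell}{d-1}\quad(\text{AdS radius }\ell),\qquad
 \Sigma\leq\text{const}\cdot E^{(d-1)/(d-2)}\quad(\text{asymptotically flat}).
\end{equation}
It treated spherical and planar symmetry and certain deformations of them. For $d=3$ it also gave
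a variational argument, in which the large-field behaviour is estimated rather than proved.
Engelhardt and Folkestad~\cite{EF} obtained growth bounds for dynamical spacetimes with spherical
symmetry. Li and Yang~\cite{LY} compared spherical and planar interiors with Schwarzschild-AdS at
fixed horizon radius or mass. For Kerr, Bengtsson and Jakobsson~\cite{BJ} computed the
hypersurfaces of constant $r$ and noted that these are not the largest.

This paper proves a sharp bound on all cross-sections. Let $d\geq3$ and put
\begin{equation}\label{consts}
 \alpha=\frac{d-1}{d-2},\qquad\gamma=\frac{d}{2(d-1)},\qquad
 c_d=\gamma^\alpha\sqrt{\frac{d-2}{d}} .
\end{equation}
We assume that (i) the black hole is static, or rotating and circular, (ii) its horizon is compact
and non-degenerate, and (iii) Einstein's equation holds with zero or negative cosmological constant
and the matter obeys the strong energy condition. Section~\ref{defs} makes these conditions precise.
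Let $\lambda$ be the lowest eigenvalue of the stability operator of a connected component of the
horizon. If $\lambda>0$, every cross-section behind that component satisfies
\begin{equation}\label{main}
 \boxed{\ \Sigma\leq\gamma^{\alpha-1/2}\,\frac{\kappa A}{\sqrt\lambda}\ }
\end{equation}
No asymptotic condition is needed for this. If the spacetime is also asymptotically flat, then
$\lambda>0$ automatically and
\begin{equation}\label{flat}
 \boxed{\ \Sigma\leq c_dA\leq c_d\,\omega_{d-1}
 \left(\frac{16\pi E}{(d-1)\omega_{d-1}}\right)^{\frac{d-1}{d-2}}\ }
\end{equation}
where $\omega_{d-1}$ is the area of the unit sphere. The horizon may have any topology and several
components, in which case $\Sigma$ and $A$ in \eqref{flat} are the totals. The Schwarzschild black
hole saturates \eqref{main} and \eqref{flat}. Conversely, $\Sigma$ can equal the last member of
\eqref{flat} only if the exterior is Schwarzschild. For $d=3$ the constants are those
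of~\eqref{schw4}.\footnote{The four-dimensional bound is printed in Ref.~\cite{Yang} as
$3\sqrt3\pi^2E^2$. The Schwarzschild value~\cite{CR} has a single power of $\pi$.}

There are two refinements. For each horizon component of an asymptotically flat black hole, writing
$A=\omega_{d-1}r_H^{d-1}$,
\begin{equation}\label{cold}
 \Sigma\leq c_dA\sqrt{\frac{2\kappa r_H}{d-2}} .
\end{equation}
This vanishes at zero temperature, a behaviour that Ref.~\cite{Yang} asked for. For finite $\ell$,
any sign of $\lambda$ and every length $L>0$,
\begin{equation}\label{ads}
 \Sigma\leq\gamma^\alpha\kappa AL
 \left[1+\frac{\zeta\ell^2}{d^2}\Big(\frac1{\gamma L}-\lambda L\Big)_+^2\right]^{d/2},
 \qquad\zeta=\begin{cases}1,&d=3,\\ \gamma,&d\geq4,\end{cases}
\end{equation}
where $x_+=\max(x,0)$. The choice $L=(\gamma\lambda)^{-1/2}$ returns \eqref{main}.

These results do not contain \eqref{yang} as it was stated. We use the strong energy condition
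instead of the dominant one, and we do not cover non-circular rotation. In AdS our bound involves
horizon data, and we do not derive the first inequality of \eqref{yang} from it.

The proof follows geodesics of a metric which is rescaled by a function of the lapse. For the optical
metric this method is due to Brendle~\cite{Brendle} and was developed by Borghini and
Fogagnolo~\cite{BF}. Reiris~\cite{Reiris} applied comparison geometry to static vacuum exteriors,
and the power $\alpha$ appears in the monotone quantities of Ref.~\cite{AMO}. The second inequality in
\eqref{flat} is a Penrose inequality and is not claimed as new: for static spacetimes under
the strong energy condition see Harvie~\cite{Harvie}, and also~\cite{AMO}. We include a short proof
that covers our setting. The new step is the interior estimate. It uses a rescaling that
interpolates between the optical metric at the horizon and the physical metric deeper inside.

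\section{Cross-sections and horizon data}\label{defs}

Put $n=d-1$. Condition (i) means that, on both sides of the horizon, the metric has the form
\begin{equation}\label{metric}
 \td s^2=-\varepsilon N^2\td t^2+q_{ab}(\td x^a-\beta^a\td t)(\td x^b-\beta^b\td t),
 \qquad\beta=\sum_p\Omega^p\eta_p ,
\end{equation}
with smooth $t$-independent coefficients and $N>0$. Outside, $\varepsilon=1$ and $q$ is a Riemannian
metric on a $d$-manifold $\Qo$. Inside, $\varepsilon=-1$ and $q$ is a Lorentzian metric on a
$d$-manifold $\Qi$. The $\eta_p$ are commuting rotational Killing fields of $q$ which leave $N$ and
all $\Omega^p$ invariant. A static black hole has $\beta=0$, and then no spatial symmetry is
assumed. The Kerr--Newman, Myers--Perry and black ring solutions are rotating examples.

Condition (ii) means that near each compact component $B$ of the bifurcation surface we have the
usual normal form (cf.~\cite{MMV})
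\begin{equation}\label{normal}
 q=\frac{\td y^2}{4y}+\sigma_{ij}(y,x)\td x^i\td x^j,\qquad
 N^2=\kappa^2|y|F(y,x),\qquad F(0,x)=1 ,
\end{equation}
where $\kappa>0$ is constant and $\sigma,F$ are smooth across $y=0$. The exterior is $y>0$, and
$\rho=\sqrt{|y|}$ is the distance or proper time from $B$. By the interior $\Qi$ behind $B$ we mean the
region determined by the horizon. That is, $\Qi$ is globally hyperbolic and the level sets of small $\rho$
are Cauchy surfaces. For Kerr--Newman this is the region between the two horizons.

Condition (iii) is used only in the form
\begin{equation}\label{sec}
 \Ric(v,v)\geq d/\ell^2\qquad\text{for every unit timelike vector }v,
\end{equation}
with $\ell=\infty$ if the cosmological constant vanishes. By continuity $\Ric$ is then non-negative on
null vectors. The condition holds for Maxwell and Yang--Mills fields, collisionless matter, fluids with
non-negative density and pressure, and scalars with non-positive potential.

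The stability operator of $B$ is
\begin{equation}\label{stab}
 \mathcal L=-\Delta_B+\sigma^{ij}\partial_y\sigma_{ij}\big|_{y=0},\qquad
 \mathcal L\psi=\lambda\psi,\quad\psi>0 .
\end{equation}
This is the Jacobi operator of $B$ as a minimal surface of $\Qo$. Its lowest eigenvalue is simple, so
$\psi$ is invariant under the rotations. We shall use the surfaces $B_u=\{\rho=u\psi\}$ for small
$u>0$, on either side of the horizon. Let $\nu$ be the unit normal pointing away from $B$ and $\theta$ the
expansion along it. Linearizing the expansion with \eqref{normal} gives, uniformly on $B_u$,
\begin{equation}\label{Bu}
 \theta=\varepsilon u\lambda\psi+O(u^2),\qquad N=\kappa u\psi\,[1+O(u^2)],\qquad
 \frac{\nu(N)}{N}=\frac{1+O(u^2)}{u\psi} .
\end{equation}
The relation between $\lambda$ and the expansion of such surfaces is discussed in~\cite{Jaramillo}.

A cross-section is a spacelike $n$-dimensional surface in the interior whose orbit under $\partial_t$
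is a spacelike hypersurface. Its size $\Sigma$ is the volume of this orbit per unit
$t$~\cite{Yang}. We require the orbit to be achronal, since otherwise it could cover the interior
many times.

Let $\mathcal W$ be any achronal spacelike hypersurface in the interior, invariant or not. The gradient
$\nabla t$ is spacelike with norm $1/N$. Projecting it on $\mathcal W$ removes a timelike component, so the
projection has norm at least $1/N$. The coarea formula therefore gives
\begin{equation}\label{slab}
 \mathrm{Vol}\big(\mathcal W\cap\{t_1\leq t\leq t_2\}\big)\leq(t_2-t_1)\,\Sigma_*,\qquad
 \Sigma_*:=\sup_S\int_SN\,\td A ,
\end{equation}
where $S$ runs over the achronal spacelike hypersurfaces of $\Qi$. In particular $\Sigma\leq\Sigma_*$.
All our bounds will be proved for $\Sigma_*$.

Finally, ``asymptotically flat'' means that $\ell=\infty$ and that $\Qo$ is connected, has the
bifurcation surface as its boundary, and is a compact set together with one Euclidean end. In that end the
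$\eta_p$ are Euclidean rotations and
\begin{equation}\label{falloff}
 q_{ab}=\delta_{ab}+o(1),\qquad N^2=1-(r_E/r)^{d-2}+o(r^{2-d}),\qquad
 E=\frac{(d-1)\omega_{n}}{16\pi}r_E^{d-2}.
\end{equation}
Both expansions may be differentiated once. With the standard fall-off, $E$ is the ADM energy~\cite{Beig}.

\section{Examples}

The following solutions show how the bounds compare with exact values and with \eqref{yang}. If
$N^2=|f(r)|$ and $q=\td r^2/f+r^2\sigma$ with $\sigma$ independent of $r$, then
$r=r_h+\kappa y/2+O(y^2)$. Hence $\lambda=n\kappa/r_h$, and \eqref{main} becomes
\begin{equation}\label{warped}
 \Sigma\leq c_dA\sqrt{2\kappa r_h/(d-2)} .
\end{equation}

The first example is the Schwarzschild black hole, with $f=1-(r_h/r)^{d-2}$ and $2\kappa r_h=d-2$. The
size $\omega_nr^n\sqrt{-f}$ is largest at $(r/r_h)^{d-2}=\gamma$, where it equals $c_dA$. So the constants
in \eqref{main}, \eqref{flat} and \eqref{cold} cannot be lowered in any dimension.

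The second example is the four-dimensional Reissner--Nordstr\"om black hole, for which
\eqref{warped} reads $\Sigma\leq\frac{3\sqrt3}{16}A\sqrt{1-r_-/r_+}$. On spheres this can be checked by
hand, since
\[
 (\Sigma/4\pi)^2=r^2(r_+-r)(r-r_-)\leq\Big(1-\frac{r_-}{r_+}\Big)r^3(r_+-r)
 \leq\frac{27}{256}\Big(1-\frac{r_-}{r_+}\Big)r_+^4 .
\]

The third example is Kerr. Here $A=8\pi Er_+$ and $\kappa=(r_+-E)/(2Er_+)$, so \eqref{cold} gives
\begin{equation}
 \Sigma\leq\frac{3\sqrt3}{2}\pi Er_+\left(\frac{2(r_+-E)}{\sqrt{2Er_+}}\right)^{1/2}.
\end{equation}
This applies to every cross-section, axisymmetric or not, and complements the lower bounds on the
largest size that follow from~\cite{BJ}.

The last example is Schwarzschild-AdS. For $d=3$ and a spherical horizon put $x=r_h/\ell$. The right side
of \eqref{warped}, divided by the value $4\pi E\ell$ in \eqref{yang}, is
\begin{equation}
 \frac{3\sqrt3}{8}\,\frac{x\sqrt{1+3x^2}}{1+x^2}.
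\end{equation}
This is less than one for $x\leq5/2$ and tends to zero with $x$. For a planar (toroidal) horizon,
$\lambda=d(d-1)/2\ell^2$, and the exact maximum is $8\pi E\ell/(d-1)=\kappa A\ell/d$. Inequality
\eqref{ads} gives $\Sigma<0.341\,\kappa A\ell$ for $d=3$ and $L=5\ell/9$, and
$\Sigma<0.2502\,\kappa A\ell$ for $d=4$ and $L=0.42\,\ell$. It thus exceeds the exact value by less than
$2.3\%$ and $0.1\%$ respectively.

\section{Relation to complexity and interior volume}

For the time-reflection symmetric maximal slices considered in Ref.~\cite{Yang}, the growth rate
$\dot V$ of the volume equals the size of the central cross-section. With temperature
$T_H=\kappa/2\pi$ and entropy $S_{BH}=A/4$, inequality \eqref{main} then becomes
\begin{equation}
 \dot V\leq8\pi\gamma^{\alpha-1/2}\,\frac{T_HS_{BH}}{\sqrt\lambda}.
\end{equation}
In the CV conjecture the complexity is expected to grow at a rate of order $T_HS_{BH}$~\cite{SS}. The factor
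that converts this to a volume has been related to the proper time from the horizon to the final
slice~\cite{CEJN}. Our bound controls that factor by $\lambda^{-1/2}$, a length which is determined at the
horizon.

Extremality is not needed for the integrated statement. By \eqref{slab} and \eqref{flat}, any achronal
spacelike hypersurface inside an asymptotically flat black hole of our class has volume at most
$4c_dS_{BH}\Delta t$ within a Killing time interval $\Delta t$. In four dimensions the
Christodoulou--Rovelli rate $3\sqrt3\pi E^2$ is therefore the largest possible one. Rotation, charge or
surrounding matter obeying (iii) cannot raise it.

\section{Proofs of the inequalities}

All the proofs use one focusing identity. Choose a smooth weight $W(N)>0$ and write
\[
 w=\frac{\td\log W}{\td\log N},\qquad\dot w=\frac{\td w}{\td\log N},\qquad\hat q=\frac{W^2}{N^2}\,q .
\]
Start from a compact spacelike hypersurface of $\Qi$ or $\Qo$ which is invariant under the rotations, and
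follow its normal $\hat q$-geodesics. Let $s$ be the $\hat q$-length. Everything else is measured with $q$.
The unit tangent is $\nu$, and a prime denotes the derivative along $\nu$. Since $\hat q$ is invariant,
$\nu$ stays orthogonal to the $\eta_p$.

Before its first focal point, each geodesic is orthogonal to smooth local leaves of constant $s$. Let
$\theta$ be their expansion, $\mathring\chi$ their shear, $D$ their intrinsic derivative and $\mathcal A$ their
area element relative to the initial one. Put
\[
 k=N'/N,\qquad J=W\mathcal A,\qquad P=J'/J=\theta+wk .
\]
Appendix~\ref{appA} shows that
\begin{align}
 P'&=-\frac{P^2}{n}+j(w)\,kP-\mathcal D,\label{focus}\\
 \mathcal D&=|\mathring\chi|^2+R_\nu+(1-w)R_m+[g(w)-\dot w]\,k^2-\varepsilon\dot w\,|D\log N|^2,\label{D}
\end{align}
where $j(w)=1-(n-2)w/n$, $g(w)=2w-w^2/\alpha$ and
\begin{equation}\label{RR}
 R_\nu=\Ric_q(\nu,\nu)-\frac{\nabla^2N(\nu,\nu)}{N},\qquad R_m=\varepsilon\,\frac{\Delta_qN}{N}.
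\end{equation}
In a static spacetime these are the Ricci components along $\nu$ and along the unit Killing direction.
Appendix~\ref{appB} shows that, with or without rotation, \eqref{sec} implies
\begin{equation}\label{energy}
 R_\nu+R_m\geq0,\qquad R_\nu\geq d/\ell^2\ \text{ inside},\qquad R_m\geq0\ \text{ outside}.
\end{equation}

\paragraph{The interior estimate.}
We prove \eqref{main} and \eqref{ads}. Fix $L>0$. Put $x=N/\kappa L$ and $Y=\gamma+(1-\gamma)x^2$, and define
\begin{equation}\label{W0}
 W_0=\begin{cases}\kappa L\,Y^\alpha,&x\leq1,\\ N,&x\geq1.\end{cases}
\end{equation}
Since $2\alpha(1-\gamma)=1$, its slope for $x\leq1$ is $w=x^2/Y$. This increases from $0$ to $1$ and obeys
$\dot w=g(w)$. As $w\leq1$ and $W_0=N$ at $x=1$, we have $W_0\geq N$ everywhere. The metric $\hat q$ is
asymptotic to a multiple of the optical metric $q/N^2$ at the horizon, and equals $q$ for $x\geq1$.

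The second derivative of $W_0$ jumps at $x=1$, so we smooth it. Take a smooth function $0\leq h(w)\leq1$ with
$h=1$ for $w\leq1-\delta$, $h>0$ for $w<1$, and $h(1)=0$. Define $W$ and an integrating factor $Z$ by
\[
 \dot w=h(w)g(w),\qquad\frac{\td\log Z}{\td\log N}=h(w)j(w),
\]
with $W=W_0$ and $Z=xY^{-(n-2)/(n-1)}$ for small $N$. These two expressions remain valid while
$w\leq1-\delta$. Beyond that point $w$ stays in $[1-\delta,1)$, and $\log Z$ changes in total by
$\int j\,\td w/g=O(\delta)$, so $Z=1+O(\delta)$ there. As $\delta\to0$, $W\to W_0$ uniformly for bounded $N$.

Inside, $\varepsilon=-1$ and $\dot w\geq0$, so the last term of \eqref{D} is non-negative. Because
$0\leq w\leq1$, \eqref{energy} gives
\[
 R_\nu+(1-w)R_m=wR_\nu+(1-w)(R_\nu+R_m)\geq wd/\ell^2 .
\]
Hence $\vartheta=P/Z$ obeys
\begin{equation}
 Z\vartheta'\leq-\frac{P^2}{n}+(1-h)(jkP-gk^2)-\frac{wd}{\ell^2}.
\end{equation}
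Where $h\neq1$ we have $j=2/n+O(\delta)$ and $g=(n+1)/n+O(\delta)$. There
\[
 jkP-gk^2\leq\frac{j^2P^2}{4g}=\Big[\frac1{n(n+1)}+O(\delta)\Big]P^2 .
\]
Also, $w/Z^2=Y^{(n-3)/(n-1)}$ with $\gamma\leq Y\leq1$ while $w\leq1-\delta$, and $w/Z^2=1+O(\delta)$ afterwards.
Set $\mu=\min\{1,\gamma^{(n-3)/(n-1)}\}$ and introduce the parameter $\varsigma$ with $\varsigma'=Z$.
Using $1/n-1/(n(n+1))=1/d$, we obtain
\begin{equation}\label{ric}
 \frac{\td\vartheta}{\td\varsigma}\leq-[1-O(\delta)]\Big(\frac{\vartheta^2}{d}+\frac{\mu d}{\ell^2}\Big),
 \qquad\frac{\td\log J}{\td\varsigma}=\vartheta .
\end{equation}
The error $O(\delta)$ depends only on $d$.

Start the geodesics on $B_u$, towards the future. By \eqref{Bu}, as $u\to0$ the initial values tend uniformly to
\begin{equation}\label{init}
 J_0=\gamma^\alpha\kappa L,\qquad
 \vartheta_0=\gamma^{\frac{n-2}{n-1}}\Big(\frac1{\gamma L}-\lambda L\Big).
\end{equation}
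This is where the eigenfunction matters: $\psi$ cancels in $\vartheta_0$. By \eqref{ric}, $\vartheta$ never
increases, and $J$ grows only while $\vartheta>0$. For finite $\ell$, the total increase of $\log J$ is therefore
at most
\[
 \int_0^{(\vartheta_0)_+}\frac{z\,\td z}{z^2/d+\mu d/\ell^2}
 =\frac d2\log\Big(1+\frac{\ell^2(\vartheta_0)_+^2}{\mu d^2}\Big),
\]
up to errors that vanish uniformly as $u,\delta\to0$. Since $\gamma^{2(n-2)/(n-1)}/\mu=\zeta$, up to the first
focal point we have
\begin{equation}\label{Jbound}
 J\leq\mathcal J+o(1),\qquad
 \mathcal J:=\gamma^\alpha\kappa L\Big[1+\frac{\zeta\ell^2}{d^2}\Big(\frac1{\gamma L}-\lambda L\Big)_+^2\Big]^{d/2}.
\end{equation}
For $\ell=\infty$ and $\lambda>0$ we take $L>(\gamma\lambda)^{-1/2}$. Then $\vartheta<0$ on $B_u$ for small $u$, and
\eqref{Jbound} holds with $\mathcal J=\gamma^\alpha\kappa L$.

It remains to pass from geodesics to an arbitrary achronal spacelike hypersurface $S\subset\Qi$. We use the
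standard argument of Lorentzian area comparison (cf.~\cite{TG}). By exhaustion we may take $S$ relatively
compact and without boundary. For small $u$, $B_u$ is a Cauchy surface of $(\Qi,\hat q)$ lying to the past of
$S$. Every point of $S$ is then reached from $B_u$ by a longest $\hat q$-geodesic. This geodesic is normal to
$B_u$ and has no focal point before its end~\cite[Thm.~14.44]{ONeill}.

A normal geodesic meets $S$ at most once, and transversally. The meeting point thus defines a smooth map $\Phi$
from an open subset of $B_u$ to $S$. Let $O$ be the set on which no focal point precedes the meeting point, so
that $\Phi(O)=S$. If the meeting occurs at $s=s(x)$, then
\[
 \partial_i\Phi=V_i+(N/W)\,(\partial_is)\,\nu ,
\]
where the $V_i$ are Jacobi fields orthogonal to $\nu$. The pulled-back metric is
$q(V_i,V_j)-(N/W)^2\partial_is\,\partial_js$. It is non-negative and no larger than $q(V_i,V_j)$, so the Jacobian
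of $\Phi$ is at most $\mathcal A$. The area formula and \eqref{Jbound} give
\[
 \int_SW\,\td A\leq\int_OJ\,\td A\leq[\mathcal J+o(1)]\,\mathrm{Area}(B_u).
\]
Let $u\to0$ and then $\delta\to0$. Since $W_0\geq N$, we conclude that $\Sigma_*\leq\mathcal JA$. This is
\eqref{ads}. Letting $L$ decrease to $(\gamma\lambda)^{-1/2}$ gives \eqref{main}, for finite or infinite $\ell$.

\paragraph{Lower bounds on the eigenvalue.}
From now on the spacetime is asymptotically flat. By \eqref{energy}, $\Delta_qN\geq0$ on $\Qo$, so $N<1$ by the
maximum principle. For $b\geq1$ take
\begin{equation}\label{Wout}
 W=(b-N^2)^\alpha,\qquad w=-\frac{2\alpha N^2}{b-N^2}<0,\qquad\dot w=g(w)<0 .
\end{equation}
Now $R_\nu+(1-w)R_m=(R_\nu+R_m)-wR_m$, and every term of \eqref{D} is non-negative. The same is true for the
weight $W=1$. In both cases put $Z=NW^{-(n-2)/n}$, $\vartheta=P/Z$ and $\varsigma'=Z$. Then \eqref{focus} gives
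\begin{equation}\label{ricout}
 \frac{\td\vartheta}{\td\varsigma}\leq-\frac{\vartheta^2}{n},\qquad\frac{\td\log J}{\td\varsigma}=\vartheta .
\end{equation}
For $b>1$, and for $W=1$, the metric $\hat q$ is complete, with all horizon components at infinite distance.
So each point on the chosen side of the initial surface is reached by a shortest normal geodesic, which has no
earlier focal point. Set $J=0$ beyond the cut point of each geodesic. The cut locus has measure zero and
$\td V=(N/W)\mathcal A\,\td s\,\td A$, whence
\begin{equation}\label{coarea}
 \int_{\{s\leq T\}}\frac{W^2}{N}\,\td V=\int_0^T\td s\int J\,\td A .
\end{equation}
The last integral is over the initial surface.

We claim that every horizon component has
\begin{equation}\label{eig}
 \lambda\geq2\alpha\kappa^2,\qquad\lambda\geq n\kappa/r_H .
\end{equation}
Suppose the first inequality fails, and choose $b>1$ with $\lambda<2\alpha\kappa^2/b$. On $B_u\subset\Qo$,
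\eqref{Bu} gives
\[
 P=u\psi\,(\lambda-2\alpha\kappa^2/b)+O(u^2)<0
\]
for small $u$. Thus $\vartheta\leq-c<0$ on $B_u$ for some constant $c$. By \eqref{ricout}, every outgoing geodesic
has a focal point within $\varsigma\leq n/c$. But $Z$ tends to a positive constant at infinity, so shortest
geodesics to distant points have arbitrarily large $\varsigma$. This is a contradiction.

The second inequality is the near-horizon form of the Willmore-type inequality of~\cite{BF}. Take $W=1$ and let
$c=\max_{B_u}\vartheta$, which tends to $\lambda/\kappa>0$ as $u\to0$. Here $\td\varsigma=N^2\td s\leq\td s$, so
\eqref{ricout} gives $J\leq(1+cs/n)^n$. By \eqref{falloff}, the left side of \eqref{coarea} is at least
$[1+o(1)]\,\omega_nT^{n+1}/(n+1)$ for large $T$. Hence $\omega_n\leq(c/n)^n\mathrm{Area}(B_u)$, and we let $u\to0$.

Insert \eqref{eig} into \eqref{main} and use $\gamma^{\alpha-1/2}=c_d\sqrt{2\alpha}$. The first inequality gives
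$\Sigma_*\leq c_dA$ for each component, and hence for their sum. The second gives \eqref{cold}.

\paragraph{From area to energy.}
Let $A$ now be the total area. Fix $\delta>0$ and use \eqref{Wout} with $b=1+\delta(r_E/R)^{d-2}$. Send geodesics
inward from the coordinate sphere $r=R$. For large $R$, \eqref{falloff} gives on this sphere
\[
 P=\frac nR\Big[-1+\frac1{1+\delta}+o(1)\Big]<0,\qquad
 \int W\,\td A=(1+\delta)^\alpha\omega_nr_E^n+o(1).
\]
By \eqref{ricout}, $J$ is non-increasing along each geodesic. Call its limit $J_\infty$.

Near a horizon component $B_i$ we have $W/N=b^\alpha[1+O(\rho^2)]/\kappa_i\rho$, so
$s\leq(b^\alpha/\kappa_i)\log(1/\rho)+\text{const}$. The set $\{s\leq T\}$ therefore contains a collar of $B_i$
that reaches down to $\log(1/\rho)=\kappa_iT/b^\alpha-\text{const}$. This collar contributes
$b^\alpha A_iT+O(1)$ to the left side of \eqref{coarea}. Divide by $T$ and let $T\to\infty$ to get
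\begin{equation}\label{pen}
 A\leq b^\alpha A\leq\int J_\infty\,\td A\leq\int_{r=R}W\,\td A=(1+\delta)^\alpha\omega_nr_E^n+o(1).
\end{equation}
Letting $R\to\infty$ and then $\delta\to0$ gives $A\leq\omega_nr_E^n$. This completes the proof of \eqref{flat}.

\paragraph{The case of equality.}
Suppose that $\Sigma$ equals the last member of \eqref{flat}. Then $A=\omega_nr_E^n$. We can therefore choose
$\delta\to0$ and $R\to\infty$ in \eqref{pen} so that $\int(J|_{s=0}-J_\infty)\,\td A\to0$. For a test function $f$
supported in the interior of $\Qo$, the monotonicity of $J$ gives
\[
 \Big|\int N\,\nabla s\cdot\nabla f\,\td V\Big|=\Big|\iint J\,\partial_sf\,\td s\,\td A\Big|
 \leq\sup|f|\int(J|_{s=0}-J_\infty)\,\td A\longrightarrow0 .
\]
The distance functions $s$ are invariant and locally uniformly Lipschitz. After subtracting constants, a
subsequence converges locally uniformly. The limit, again called $s$, solves $\mathrm{div}(N\nabla s)=0$ weakly and
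is therefore smooth. The eikonal equation passes to uniform limits of distance functions, so $|\nabla s|=W/N$ with
$W=(1-N^2)^\alpha$.

Thus $\mathrm{div}(W\nu)=0$, which says that $P=0$ everywhere. By \eqref{focus}, $\mathcal D=0$, and its
non-negative terms vanish separately:
\[
 \mathring\chi=0,\qquad DN=0,\qquad R_m=0 .
\]
Redefine $r$ by $N^2=1-(r_E/r)^{d-2}$. Then $P=0$ reads $\theta=nr'/r$, and $\Delta_qN=0$ reads $(r^nN')'=0$.
Since $N$ is locally a function of $s$, it follows that $|\nabla r|/N$ is constant. By \eqref{falloff} the constant
is one. So $r$ has no critical points and $q=\td r^2/N^2+r^2\sigma$, with $\sigma$ independent of $r$.

By \eqref{falloff}, the rescaled level sets of large $r$ are bi-Lipschitz to the unit sphere with constants tending
to one. Hence $\sigma$ is the round metric. Finally, $R_m=0$ and \eqref{Bfinal} show that $\beta$ is a Killing
field of $q$. It preserves $N$ and is removed by passing to co-rotating coordinates. The exterior is
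Schwarzschild.

\section{Summary and discussion}

We have bounded the cross-sections of static and circular black holes by three horizon quantities: the area, the
surface gravity and the lowest stability eigenvalue. In the asymptotically flat case the exterior forces the
eigenvalue to be large. As a result, the Schwarzschild black hole has the fastest growing interior at fixed
entropy and at fixed energy, in every dimension.

Three questions remain open here. The first is whether \eqref{flat} holds under the dominant energy condition alone.
Our proof needs the bound on $R_\nu$ in \eqref{energy}, which that condition does not supply. The second is whether
circularity can be dropped. The third concerns AdS. There \eqref{ads} is close to the Schwarzschild-AdS value in the
planar examples but does not equal it, and we have no analogue of \eqref{eig} that eliminates $\lambda$ in favour of
the energy. Both gaps would have to be closed before this method could show that Schwarzschild-AdS has the largest
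cross-section at every energy.

\appendix

\section{The focusing identity}\label{appA}

Put $U=\log N$ and $\phi=N/W$. The leaves move with velocity $\phi\nu$, and $q(\nu,\nu)=\varepsilon$. Let $\chi$ be
their second fundamental form. The standard formulas for a normal variation are
\[
 \nabla_\nu\nu=-\varepsilon D\log\phi,\qquad
 \theta'=-|\chi|^2-\Ric_q(\nu,\nu)-\varepsilon\frac{D^2\phi}{\phi}.
\]
Splitting the Laplacian of $N$ along the leaves gives
\[
 R_m=\frac{\nabla^2N(\nu,\nu)}{N}+\theta k+\varepsilon\frac{D^2N}{N}.
\]
Since $D\log\phi=(1-w)DU$, we also have
\[
 \frac{D^2\phi}{\phi}=(1-w)\frac{D^2N}{N}-[\dot w+w(1-w)]\,|DU|^2,\qquad
 N''=\nabla^2N(\nu,\nu)-\varepsilon(1-w)N|DU|^2 .
\]
With \eqref{RR}, these combine to
\begin{align*}
 \theta'&=-|\chi|^2-R_\nu-R_m+\theta k+\varepsilon\Big(w\frac{D^2N}{N}+[\dot w+w(1-w)]\,|DU|^2\Big),\\
 k'&=R_m-\theta k-k^2-\varepsilon\Big(\frac{D^2N}{N}+(1-w)|DU|^2\Big).
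\end{align*}
In $P'=\theta'+wk'+\dot wk^2$ the transverse Laplacians cancel, leaving
\[
 P'=-|\chi|^2-R_\nu-(1-w)R_m+(1-w)\theta k+(\dot w-w)k^2+\varepsilon\dot w|DU|^2 .
\]
Substitute $|\chi|^2=|\mathring\chi|^2+\theta^2/n$ and $\theta=P-wk$. The coefficient of $kP$ is
$1-w+2w/n=j(w)$. The coefficient of $k^2$ is $\dot w-2w+(1-1/n)w^2=\dot w-g(w)$. This proves \eqref{focus} and
\eqref{D}.

\section{The energy condition with rotation}\label{appB}

The unit normal to the slices of constant $t$ is $m=(\partial_t+\beta)/N$, with squared norm $-\varepsilon$. Their
second fundamental form is
\[
 K=\frac{1}{2N}\pounds_\beta q=\frac1{2N}\sum_p(\td\Omega^p\otimes\eta_p+\eta_p\otimes\td\Omega^p).
\]
It is traceless, because the $\Omega^p$ are invariant. The $d+1$ decomposition of the spacetime Ricci tensor
then reads
\[
 \Ric(m,m)=R_m-K_{ab}K^{ab},\qquad
 \Ric(\nu,\nu)=R_\nu+\varepsilon\Big[\frac{(\pounds_\beta K)(\nu,\nu)}{N}-2|K\nu|^2\Big].
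\]
For $\nu$ orthogonal to all $\eta_p$ we have $K\nu=(2N)^{-1}\sum_p\nu(\Omega^p)\eta_p$ and $K(\nu,\nu)=0$. So $K\nu$
is tangent to the leaves and $|K\nu|^2\geq0$. Since $\pounds_{\eta_p}K=0$,
\[
 (\pounds_\beta K)(\nu,\nu)=2\sum_p\nu(\Omega^p)K(\eta_p,\nu)=4N|K\nu|^2 .
\]
Moreover $K_{ab}K^{ab}=2\varepsilon|K\nu|^2+|K^\perp|^2$, where $K^\perp$ is the restriction of $K$ to the leaves.
Therefore
\begin{equation}\label{Bfinal}
\begin{aligned}
 R_m&=\Ric(m,m)+K_{ab}K^{ab},\\
 R_\nu&=\Ric(\nu,\nu)-2\varepsilon|K\nu|^2,\\
 R_\nu+R_m&=\tfrac12\Ric(m+\nu,m+\nu)+\tfrac12\Ric(m-\nu,m-\nu)+|K^\perp|^2 .
\end{aligned}
\end{equation}
The vectors $m\pm\nu$ are null, so the last line is non-negative. Outside, $m$ is timelike and $q$ is Riemannian, so
$R_m\geq0$, with equality only where $K=0$. Inside, $\nu$ is timelike and $\varepsilon=-1$, so $R_\nu\geq d/\ell^2$.
This proves \eqref{energy}.

\end{document}
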